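\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}} \newcommand{\ZZ}{\mathbb{Z}} \newcommand{\FF}{\mathbb{F}}
\newcommand{\TC}{\operatorname{TC}} \newcommand{\cd}{\operatorname{cd}}
\newcommand{\Sl}{\mathrm{SL}} \newcommand{\la}{\langle} \newcommand{\ra}{\rangle}
\newcommand{\Mt}{\widetilde{M}} \newcommand{\ov}{\overline}
\newcommand{\eca}{\mathcal{E}} \newcommand{\lca}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Topological complexity and the center]{Topological complexity of aspherical manifolds and the center of the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

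\begin{document}

\begin{abstract}
We construct, in every dimension $n\geq 5$, a closed aspherical manifold whose fundamental group has trivial center and whose topological complexity is less than $2n$. This answers a question of Neofytidis in the negative. The complexity of our examples is asymptotic to $n$, the least possible value. We also determine the topological complexity of every closed orientable aspherical $3$-manifold, and find that in this dimension the answer is affirmative.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The {\it topological complexity} $\TC(M)$ of a path-connected space $M$ is the least $m$ such that $M\times M$ can be covered by $m+1$ open sets, on each of which a path from $x$ to $y$ can be chosen continuously in $(x,y)$. It was introduced by Farber in \cite{F} in connection with motion planning (the normalization in \cite{F,N} exceeds ours by one). If $M$ is a closed aspherical $n$-manifold, then $\TC(M)$ depends only on $G=\pi_1(M)$ and
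\begin{equation}\label{range}
n\leq\TC(M)\leq 2n.
\end{equation}
Reading off its value from the algebra of $G$ is one of the main problems of the subject (see \cite{FM,FGLO}).

The known results point to the center of $G$. Tori attain the lower bound in \eqref{range}, and Grant \cite{G} showed that a free action of a $k$-torus gives $\TC(M)\leq 2n-k$. On the other hand, small centralizers force $\TC(M)$ to be large (see \cite{FM,EFMO}). Dranishnikov \cite{D} proved that $\TC(M)=2n$ when $G$ is hyperbolic and $n\geq 2$, and Li \cite{L} extended this to toral relatively hyperbolic groups. In \cite[Question 5.5]{N}, Neofytidis asked whether the center governs the topological complexity of closed aspherical manifolds, and first of all whether a trivial center implies that $\TC(M)=2n$. He singled out dimension three as a case of special interest.

Our first result is that the answer is negative in every dimension $n\geq 5$. In fact, a trivial center does not even improve the lower bound in \eqref{range} by a constant factor. We find closed orientable aspherical $n$-manifolds $M_n$ with centerless fundamental group such that
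$$
\TC(M_n)\leq n+(1+o(1))\sqrt{n\log n}
$$
(see Theorem \ref{main}). For $n\geq 6$ they are torus bundles over the circle, and the monodromy is multiplication by a unit in a product of rings of integers. One factor is real quadratic, so that the monodromy has infinite order. The others are cyclotomic, and they yield finite coverings of coprime degrees which split off large tori. A transfer argument then shows that an upper bound valid for all these coverings is also valid for $M_n$. An example of dimension $6$ is worked out in Section \ref{ex-sec}, and the general construction in Section \ref{cyc-sec}. We do not know the answer in dimension $4$.

In Section \ref{three}, we compute the topological complexity of all closed orientable aspherical $3$-manifolds (see Theorem \ref{dim3}):
$$
\TC(M)=\left\{\begin{array}{ll}
3, & \mbox{if $M$ is the torus $T^3$},\\
5, & \mbox{if $M\ne T^3$ is Seifert fibered over an orientable base}\\
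& \mbox{with pairwise coprime multiplicities},\\
6, & \mbox{otherwise}.
\end{array}\right.
$$
Among the previously known cases are the torus, the manifolds covered by \cite{D,L} and the circle bundles over orientable hyperbolic surfaces (see \cite[Section 5]{N}). Cohomological estimates for Seifert manifolds were given in \cite{DST}. It follows from the formula that a trivial center does imply maximality for these $3$-manifolds, in particular for Sol manifolds and for graph manifolds which are not Seifert fibered. The converse fails as soon as two multiplicities have a common factor. This is an orientable counterpart of the theorem of Cohen and Vandembroucq \cite{CV} that the Klein bottle has complexity $4$. Finally, the two parts of the paper together give two flat $3$-manifolds of complexity $6$ whose product has complexity at most $9$.

\section{Explicit example of non-maximal complexity}\label{ex-sec}

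All manifolds are smooth and connected. We will use without further mention that $\TC(M\times N)\leq\TC(M)+\TC(N)$ and $\TC(T^k)=k$ (see \cite{F}).

Let $M$ be a closed aspherical manifold with fundamental group $G$ and universal covering $\Mt$. The group $\Gamma:=G\times G$ acts on the set $G$ by
$$
(g,g')\cdot x=gxg'^{-1}.
$$
Let $X_m$ be the join of $m+1$ copies of this set. Its vertex set is $G\times\{0,\dots,m\}$, and its simplices are the sets of vertices with distinct second coordinates. It is an $(m-1)$-connected $\Gamma$-complex of dimension $m$.

\begin{theorem}\label{crit}\cite[Sections 2 and 3]{FGLO}
One has $\TC(M)\leq m$ if and only if there is a $\Gamma$-equivariant map $\Mt\times\Mt\rightarrow X_m$, that is, if and only if the bundle
$$
E_m:=(\Mt\times\Mt\times X_m)/\Gamma\longrightarrow M\times M
$$
has a section.
\end{theorem}

\begin{remark}\label{cover}
If $M'\rightarrow M$ is a finite covering and $\TC(M')\leq m$, then the pull-back of $E_m$ to $M'\times M'$ has a section. Indeed, the join built from $\pi_1(M')$ is a subcomplex of $X_m$.
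\end{remark}

Now let $M$ be the mapping torus of the automorphism of $T^5$ defined by
$$
A:=\left[\begin{smallmatrix}
0&1&&&\\
1&1&&&\\
&&-1&&\\
&&&0&-1\\
&&&1&-1
\end{smallmatrix}\right]\in\Sl_5(\ZZ).
$$
This is a closed orientable aspherical $6$-manifold with $G=\ZZ\ltimes_A\ZZ^5$. An element $(k,v)$ is central only if $A^k=I$ and $Av=v$. Since $A$ has infinite order and $1$ is not an eigenvalue, the center of $G$ is trivial.

The last two blocks of $A$ have orders $2$ and $3$. The mapping tori of $A^2$ and $A^3$ are therefore of the form $S^1\times N^5$ and $T^2\times N^4$, and their complexities are at most $1+10$ and $2+8$. As $X_{11}$ is $10$-connected and $\dim M\times M=12$, the only obstruction to a section of $E_{11}$ is a class
$$
o\in H^{12}\big(M\times M;\pi_{11}(X_{11})\big),
$$
with local coefficients. By Remark \ref{cover}, $o$ vanishes on a covering of degree $4$ and on a covering of degree $9$. The transfer gives $4o=9o=0$, so $o=0$ and
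$$
\TC(M)\leq 11<2\dim M.
$$

\section{Coprime coverings and cyclotomic fields}\label{cyc-sec}

To go below $2n-1$, one has to deal with higher obstructions as well. It turns out that, in almost the whole range \eqref{range}, they can be collected into a single stable class, to which the transfer still applies.

Let $E\rightarrow B$ be a fibration over a finite complex. Its unreduced fiberwise suspension has two sections, given by the poles. We take the first one as base point and let $\eca$ be the fiberwise suspension spectrum. The second pole then defines an element $e$ of the abelian group $h^0(B;\eca)$ of homotopy classes of sections of $\eca$, called the {\it stable cohomotopy Euler class}. It is natural under pull-backs.

\begin{theorem}\label{KW}\cite[Section 3]{KW}
If $E$ has a section, then $e=0$. The converse holds if the fiber is $(m-1)$-connected and $\dim B\leq 2m-1$.
\end{theorem}

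\begin{proposition}\label{transfer}
Let $M$ be a closed aspherical $n$-manifold and let $M'_1,\dots,M'_r$ be finite coverings of $M$ whose degrees $d_1,\dots,d_r$ have greatest common divisor one. If $m\geq n+1$ and $\TC(M'_i)\leq m$ for all $i$, then $\TC(M)\leq m$.
\end{proposition}

\begin{proof}
We consider $E_m\rightarrow B:=M\times M$. Since $2n\leq 2m-1$, it is enough to show that $e=0$. Let $\pi:M_i'\times M_i'\rightarrow B$ be the covering of degree $d_i^2$. By Remark \ref{cover}, $\pi^*e=0$.

The fiber of $\pi_*\pi^*\eca$ at $b$ is the product of $d_i^2$ copies of $\eca_b$, indexed by $\pi^{-1}(b)$, and the natural map from the corresponding wedge to this product is a stable equivalence. The diagonal followed by the folding map thus defines a self-map of $\eca$, in the homotopy category of spectra over $B$, which is multiplication by $d_i^2$ on each fiber. Let $t_i$ be the induced endomorphism of $h^0(B;\eca)$. It factors through $\pi^*$, so $t_i(e)=0$.

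The skeleta of $B$ determine a finite filtration of $h^0(B;\eca)$, whose successive quotients are subquotients of the groups $H^s(B;\pi_s\eca_b)$ (the Atiyah--Hirzebruch spectral sequence, see \cite[Chapter 20]{MS}). Hence $t_i$ acts on these quotients as multiplication by $d_i^2$. If $e$ were nonzero, its leading term would be a nonzero element annihilated by every $d_i^2$, which is impossible.
\end{proof}

\begin{example}\label{dim5}
Let $\Sigma$ be a closed non-orientable hyperbolic surface. Its fundamental group has trivial center and maps onto $\ZZ/3$. We let it act on $\ZZ\oplus\ZZ[e^{2\pi i/3}]$, by the orientation character on the first summand and through the cube roots of unity on the second. The associated flat $T^3$-bundle $M_5$ over $\Sigma$ is a closed orientable aspherical $5$-manifold. As no nonzero vector is fixed, $\pi_1(M_5)$ has trivial center. The kernels of the two characters give coverings $S^1\times N^4$ and $T^2\times N^3$ of degrees $2$ and $3$. Thus $\TC(M_5)\leq 9$ by Proposition \ref{transfer}.
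\end{example}

\begin{theorem}\label{main}
For every $n\geq 5$ there is a closed orientable aspherical $n$-manifold $M_n$ such that $\pi_1(M_n)$ has trivial center and $\TC(M_n)<2n$. For $n\geq 6$ it is a torus bundle over the circle, and
$$
\TC(M_n)\leq n+(1+o(1))\sqrt{n\log n}, \qquad\mbox{as}\quad n\to\infty.
$$
\end{theorem}

\begin{proof}
By Example \ref{dim5}, we can assume that $n\geq 6$. Let $p_1=2<p_2<\cdots$ be the primes and let $r\geq 2$ be the largest integer such that $3+\sum_{i\leq r}(p_i-1)\leq n$. We set
$$
n_i:=p_i-1, \quad 2\leq i\leq r, \qquad\qquad n_1:=n-3-(n_2+\dots+n_r),
$$
so that $1\leq n_i<p_{r+1}$ for all $i$. Let $\varepsilon:=(1+\sqrt5)/2$ and let $\zeta_i$ be a primitive $p_i$-th root of unity. Multiplication by the unit $(\varepsilon^{n_1},-1,\zeta_2,\dots,\zeta_r)$ is an automorphism $A$ of the additive group
$$
\ZZ[\varepsilon]\oplus\ZZ^{n_1}\oplus\ZZ[\zeta_2]\oplus\dots\oplus\ZZ[\zeta_r]\cong\ZZ^{n-1}.
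$$
Since $\varepsilon$ has norm $-1$ and each $\zeta_i$, $i\geq 2$, has norm $1$, we have that $\det A=1$. Let $M_n$ be the mapping torus of $A$ on $T^{n-1}$. As $A$ has infinite order and no eigenvalue equal to $1$, the center of $\pi_1(M_n)$ is trivial.

The numbers $d_i:=p_1\cdots p_r/p_i$ have greatest common divisor one. The map $A^{d_i}$ is the identity on the summand of rank $n_j$ for each $j\ne i$. Its mapping torus is therefore the product of a manifold of dimension $3+n_i$ and a torus of dimension $n-3-n_i$, and so it has complexity at most $n+3+n_i$. It follows from Proposition \ref{transfer} that
$$
\TC(M_n)\leq n+3+\max_i n_i\leq\min\{2n-1,\; n+2+p_{r+1}\}.
$$
Finally, the prime number theorem gives $p_{r+1}\sim p_r$ and $n\sim p_r^2/(2\log p_r)$, that is, $p_{r+1}\sim\sqrt{n\log n}$.
\end{proof}

\section{Topological complexity in dimension three}\label{three}

From now on, $M$ is a closed orientable aspherical $3$-manifold. We refer to \cite{AFW,Sc} for geometrization and for the standard facts on geometric and Seifert manifolds used below. This section is devoted to the proof of the following.

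\begin{theorem}\label{dim3}
Assume that $M\ne T^3$. If $M$ admits a Seifert fibration with orientable base whose exceptional fibers (if any) have pairwise coprime multiplicities, then $\TC(M)=5$. Otherwise, $\TC(M)=6$.
\end{theorem}

\subsection{Singular subcomplexes}\label{sing}
Our lower bounds come from separating the simplices of $X_m$ which have large stabilizers. The role of centralizers in this problem was discovered in \cite{FM}, and related ways of isolating them appear in \cite{D,EFMO,FGLO,L}.

Let $X:=\bigcup_m X_m$. We call the first coordinate of a vertex its {\it label}. For a nonempty subset $\ell\subset G$, the simplices with all labels in $\ell$ form a contractible subcomplex $X(\ell)$. If $\sigma$ is a simplex with labels $x_0,\dots,x_k$, we put
$$
H_\sigma:=\la x_i^{-1}x_j : 0\leq i,j\leq k\ra\subset G.
$$
The stabilizer of $\sigma$ fixes it pointwise, and it is given by
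\begin{equation}\label{stab}
\Gamma_\sigma=\{(x_0gx_0^{-1},g): g\in C(H_\sigma)\},
\end{equation}
where $C(\cdot)$ denotes the centralizer in $G$.

We write $H^\Gamma_*$ and $H_\Gamma^*$ for the homology and cohomology of the Borel construction, with integer coefficients unless otherwise stated. Every $\Gamma$-complex $S$ has a {\it degree map}
$$
\deg:H_6^\Gamma(S)\longrightarrow H_6(\Gamma)=H_6(M\times M)=\ZZ,
$$
which is compatible with equivariant maps. By the isotropy spectral sequence (see \cite[Chapter VII]{B}), $H_k^\Gamma(S,S')=0$ whenever $\dim\sigma+\cd\Gamma_\sigma<k$ for all cells $\sigma$ of $S$ outside $S'$. Here $\cd$ is the cohomological dimension. Note also that a subgroup of infinite index in $G$ (resp.\ in $\Gamma$) has $\cd\leq 2$ (resp.\ $\cd\leq 5$), being the fundamental group of a noncompact aspherical manifold of dimension $3$ (resp.\ $6$).

\begin{lemma}\label{lift}
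Let $S\subset X$ be a $\Gamma$-subcomplex and let $c\in\{0,1\}$. Suppose that $\cd\Gamma_\sigma\leq c$ for every simplex $\sigma$ outside $S$. If the degree map of $S$ is not onto, then $\TC(M)\geq 6-c$.
\end{lemma}

\begin{proof}
Suppose that $\TC(M)\leq m:=5-c$. The Borel construction of $X_m$ is $E_m$, which has a section, so the degree map of $X_m$ is onto. Since $H_6^\Gamma(X_m,S\cap X_m)=0$, the same holds for $S\cap X_m$, and hence for $S$.
\end{proof}

\begin{lemma}\label{lines}
Let $S'\subset X$ be a $\Gamma$-subcomplex and let $\lca$ be a $\Gamma$-invariant family of nonempty subsets of $G$. Assume that
\begin{enumerate}[{\rm (i)}]
\item each simplex outside $S'$ lies in $X(\ell)$ for at most one $\ell\in\lca$;
\item the stabilizer $\Gamma_\ell$ of each $\ell\in\lca$ has infinite index in $\Gamma$;
\item the components of $X(\ell)\cap S'$ are contractible, and their stabilizers in $\Gamma_\ell$ have $\cd\leq 4$.
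\end{enumerate}
Then the degree maps of $S'$ and $S:=S'\cup\bigcup_{\ell\in\lca}X(\ell)$ have the same image.
\end{lemma}

\begin{proof}
By (i) and Shapiro's lemma, $H_6^\Gamma(S,S')$ is the direct sum, over the orbits in $\lca$, of the middle terms of the exact sequences
$$
H_6(\Gamma_\ell)\longrightarrow H_6^{\Gamma_\ell}\big(X(\ell),X(\ell)\cap S'\big)\longrightarrow H_5^{\Gamma_\ell}\big(X(\ell)\cap S'\big).
$$
The outer terms vanish by (ii) and (iii).
\end{proof}

\subsection{Manifolds which are not Seifert fibered}\label{tree}

\begin{proposition}\label{nonSeif}
If $M$ is not Seifert fibered, then $\TC(M)=6$.
\end{proposition}

\begin{proof}
The hyperbolic case is contained in \cite{D}. In the remaining cases, we claim that $G$ acts without inversions on a tree $T$, with vertex stabilizers of infinite index, in such a way that for every $x\in G$ without fixed points the group
$$
D_x:=\{g\in G: gx^kg^{-1}=x^l \mbox{ for some } k,l\ne 0\}
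$$
is cyclic. Since $G$ is torsion-free, it is enough to embed $D_x$ in the infinite dihedral group.

If $M$ is a Sol manifold, then $G$ has a normal subgroup $\ZZ^2$ with infinite cyclic or infinite dihedral quotient, and the elements of infinite order of the quotient act on $\ZZ^2$ by hyperbolic matrices. We take for $T$ the line on which the quotient acts, and $D_x\cap\ZZ^2$ is trivial. Otherwise, by geometrization, $M$ has a nontrivial JSJ decomposition and it is not finitely covered by a torus bundle. We take for $T$ its Bass--Serre tree. By \cite[Lemma 2.4]{WZ}, the action is acylindrical, i.e., there is a bound on the length of a segment fixed by a nontrivial element. Thus $D_x$ acts faithfully on the axis of $x$, and the claim follows.

Note that each nontrivial $g\in D_x$ has no fixed points and satisfies $D_g=D_x$. Moreover, $D_x$ contains $C(x)$ and it is its own normalizer. Let $S'$ consist of the simplices $\sigma$ such that $H_\sigma$ fixes a vertex of $T$, and let $\lca$ be the family of all left cosets of the groups $D_x$. If $\sigma$ is not in $S'$, then the finitely generated group $H_\sigma$ contains an element $x$ without fixed points (see \cite[I.6.5]{Se}). The only member of $\lca$ which can contain the labels of $\sigma$ is then $x_0D_x$. Furthermore, $\Gamma_\ell\cong\ZZ^2$ and $X(\ell)\cap S'$ is the disjoint union of the $X(\{y\})$, $y\in\ell$. So Lemma \ref{lines} applies.

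If, for $\sigma$ and $x$ as above, $C(H_\sigma)$ contains some $g\ne 1$, then $g\in D_x$ and $H_\sigma\subset C(g)\subset D_x$. By \eqref{stab}, all simplices outside $S$ therefore have trivial stabilizer. According to Lemma \ref{lift}, it only remains to show that the degree map of $S'$ vanishes.

Let $F$ be the graph whose vertices (resp.\ edges) are the pairs $(\tau,\tau')$ of vertices (resp.\ edges) of $T$ which lie in the same $G$-orbit. The group $\Gamma$ acts on $F$ with stabilizers $G_\tau\times G_{\tau'}$, which have $\cd\leq 4$. Hence $H_6^\Gamma(F)=0$. For $\sigma$ in $S'$, the subgraph
$$
F_\sigma:=\{(x_0\tau,\tau):\tau \mbox{ is fixed by } H_\sigma\}
$$
is a nonempty tree. It does not depend on the choice of the label $x_0$, and it is contained in $F_{\sigma'}$ for every face $\sigma'$ of $\sigma$. Thus $Z:=\bigcup_\sigma\sigma\times F_\sigma$ is a $\Gamma$-subcomplex of $S'\times F$. Filtering by the skeleta of $S'$, one sees that the projection $Z\rightarrow S'$ is a homology equivalence, so $H_6^\Gamma(Z)\cong H_6^\Gamma(S')$. The degree map of $Z$ factors through $H_6^\Gamma(F)=0$, which concludes the proof.
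\end{proof}

\subsection{Seifert manifolds}\label{seif}
Given a Seifert fibration of $M$, the class $h$ of a regular fiber generates an infinite cyclic normal subgroup of $G$. The quotient $Q:=G/\la h\ra$ is a discrete cocompact group of isometries of a Euclidean or hyperbolic plane $P$, and it contains no reflections. We denote the projection onto $Q$ by a bar. One has that $ghg^{-1}=h$ if $\ov g$ preserves the orientation of $P$, and $ghg^{-1}=h^{-1}$ otherwise. In the latter case $\ov g$ is a glide reflection. The following two facts are elementary.

\begin{enumerate}[{\small $\bullet$}]
\item If $Q$ preserves orientation, then each nontrivial element lies in a unique maximal cyclic subgroup. For a rotation this is the stabilizer of its center. For a translation it consists of all translations in $Q$ with the same axis (hyperbolic case) or parallel to it (Euclidean case).

\item Each glide reflection lies in a unique maximal cyclic subgroup, namely the stabilizer of its oriented axis.
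\end{enumerate}

\begin{lemma}\label{centr}
If $M$ is not flat and $g\notin\la h\ra$, then $\ov{C(g)}$ is cyclic.
\end{lemma}

\begin{proof}
If $\ov g$ is a rotation, then $\ov{C(g)}$ fixes its center. If $\ov g$ has infinite order and $P$ is hyperbolic, then $\ov{C(g)}$ preserves its oriented axis. In both cases the stabilizer in $Q$ is cyclic. In the remaining case $M$ is a Nil manifold and $\ov g^2$ is a nonzero translation. Lifts of two translations commute only if the translations are parallel, so $\ov{C(g)}$ is virtually cyclic. It contains no nontrivial rotation, since it centralizes $\ov g^2$. Hence it is torsion-free, and so cyclic.
\end{proof}

There are six orientable flat $3$-manifolds. Besides $T^3$ and the Hantzsche--Wendt manifold, they are fibered over the sphere with multiplicities
\begin{equation}\label{flat}
(2,2,2,2),\qquad (3,3,3),\qquad (4,4,2),\qquad (6,3,2).
\end{equation}
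These four orbifolds and the torus are all the closed orientable Euclidean $2$-orbifolds.

\subsection{Non-orientable base}\label{nonor}

\begin{proposition}\label{nonor-p}
If $M$ is not flat and it is Seifert fibered over a non-orientable base, then $\TC(M)=6$.
\end{proposition}

\begin{proof}
Let $G^+:=C(h)$, which has index two, and let $S':=X(G^+)\sqcup X(G\setminus G^+)$. The group $\Gamma$ interchanges these two contractible components, so the degree map of $S'$ has image $2\ZZ$. Let $\lca$ consist of the preimages in $G$ of the cosets $qD$, where $q\in Q$ and $D$ is a maximal cyclic subgroup containing a glide reflection.

If $\sigma$ is not in $S'$, then $\ov{H_\sigma}$ contains a glide reflection, and this gives condition (i) of Lemma \ref{lines}. If $(g,g')$ preserves the preimage $\ell$ of $qD$, then $\ov g$ normalizes $qDq^{-1}$ and $\ov g'$ normalizes $D$. These normalizers preserve a line in $P$, so they have infinite index, and $\cd\Gamma_\ell\leq 4$. As $X(\ell)\cap S'=X(\ell\cap G^+)\sqcup X(\ell\setminus G^+)$, conditions (ii) and (iii) follow. Thus the degree map of $S$ is not onto.

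Finally, suppose that $\sigma$ is not in $S'$ and that $1\ne g\in C(H_\sigma)$. Then $g\notin\la h\ra$, since $H_\sigma\not\subset G^+$. By Lemma \ref{centr}, $\ov{H_\sigma}$ is cyclic, and so $\sigma$ lies in $S$. We can therefore apply Lemma \ref{lift} with $c=0$.
\end{proof}

\begin{proposition}\label{HW}
The Hantzsche--Wendt manifold has $\TC(M)=6$.
\end{proposition}

\begin{proof}
Recall that $H_1(G)$ is finite and that the holonomy group $V=(\ZZ/2)^2$ fixes no nonzero vector. Let $\lambda:G\rightarrow V$ be the holonomy map, and define $\rho:\Gamma\rightarrow V$ by $\rho(g,g'):=\lambda(g)+\lambda(g')$. Let $S$ consist of all simplices with nontrivial stabilizer. If $1\ne g\in C(H_\sigma)$, then $\lambda(H_\sigma)$ fixes the nonzero translation $g^2$, so it has order at most two. Therefore $\lambda$ induces a $\rho$-equivariant simplicial map from $S$ to the complete graph $K$ with vertex set $V$. After subdivision, $V$ acts on $K$ with trivial edge stabilizers and with vertex stabilizers of order at most two. Since $H^3(\ZZ/2;\ZZ)=0$, we obtain that $H^3_V(K)=0$.

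Let $\chi_1,\chi_2$ be a basis of $H^1(V;\FF_2)$, let $u:=\rho^*(\chi_1\chi_2)$ and let $\beta u\in H^3(\Gamma)$ be its integral Bockstein. By the above, $\beta u$ vanishes in $H^3_\Gamma(S)$. We now choose $a,b\in G$ such that $\lambda(a),\lambda(b)$ is the dual basis. The class $[a]\times[b]\in H_2(\Gamma)$ has finite order and $u$ takes the value $1$ on it. Thus $u$ is not the reduction of an integral class, that is, $\beta u\ne 0$.

If the fundamental class of $M\times M$ came from $H_6^\Gamma(S)$, then its cap product with $\beta u$ would vanish, contradicting Poincar\'e duality. The result follows from Lemma \ref{lift}.
\end{proof}

\subsection{Coprime multiplicities}\label{copr}
When the base is orientable, the fibers are the orbits of an effective action of $\RR/\ZZ$, and the multiplicities are the orders of the isotropy groups. The action lifts to a free action of $\RR$ on $\Mt$, with quotient $P$, which commutes with $G$ and in which $1$ acts as $h$. We consider the quotient by the diagonal action,
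$$
Y:=(\Mt\times\Mt)/\RR.
$$
It is a $5$-manifold, and a principal $\RR$-bundle over $P\times P$. The group $\Gamma':=\Gamma/\la(h,h)\ra$ acts smoothly and properly on $Y$, by bundle automorphisms. It also acts on $X$, since $h$ is central.

\begin{proposition}\label{copr-p}
If $M\ne T^3$ is Seifert fibered over an orientable base with pairwise coprime multiplicities, then $\TC(M)=5$.
\end{proposition}

\begin{proof}
We first prove the upper bound, which for a free action is due to Grant \cite{G}. The stabilizer in $\Gamma$ of a point $[u,u']\in Y$ consists of the pairs $(g,g')$ such that $gu=t\cdot u$ and $g'u'=t\cdot u'$ for some $t\in\RR$. If $u$ and $u'$ lie over different fibers of $M$, then $t\in\ZZ$ by coprimality, and so $g=g'$. If they lie over the same fiber, then $u=x(s\cdot u')$ for some $x\in G$, $s\in\RR$, and so $g=xg'x^{-1}$. In both cases the stabilizer fixes a point of $G$, and hence its fixed point set in $X_5$ is $4$-connected. Using an equivariant triangulation of $Y$, we can therefore construct a $\Gamma$-map $Y\rightarrow X_5$ cell by cell. By Theorem \ref{crit}, $\TC(M)\leq 5$.

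For the lower bound, note that $M$ is not flat, by \eqref{flat}. Let $S'$ be the disjoint union of the complexes $X(x\la h\ra)$, $x\in G$. These are permuted transitively, with stabilizers isomorphic to $G\times\ZZ$, which has $\cd=4$. Hence $H_6^\Gamma(S')=0$. Let $\lca$ consist of the preimages of the cosets of the maximal cyclic subgroups of $Q$. In Lemma \ref{lines}, condition (i) holds because distinct maximal cyclic subgroups intersect trivially, (ii) because they have infinite index, and (iii) because $X(\ell)\cap S'$ is a union of components of $S'$. If $\sigma$ is not in $S$, then $\ov{H_\sigma}$ is not cyclic, so $C(H_\sigma)=\la h\ra$ by Lemma \ref{centr}. Lemma \ref{lift} with $c=1$ now gives that $\TC(M)\geq 5$.
\end{proof}

\subsection{Multiplicities with a common factor}\label{common}
In this case no simplex of $X$ has trivial stabilizer, so Lemma \ref{lift} cannot give the value $6$. We localize instead at the product of two exceptional fibers.

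\begin{proposition}\label{common-p}
If $M$ is Seifert fibered over an orientable base and two exceptional fibers have multiplicities with a common factor, then $\TC(M)=6$.
\end{proposition}

Let $f_1\ne f_2$ be fibers whose multiplicities are divisible by a prime $p$. If $M$ is flat, we choose $f_1$ of maximal multiplicity, as we can by \eqref{flat}. Let $z_1,z_2\in P$ be points representing $f_1,f_2$, let $Q_i$ be the stabilizer of $z_i$ in $Q$ and let $G_i=\pi_1(f_i)\cong\ZZ$ be its preimage in $G$. We have surjections
$$
G_1\times G_2\longrightarrow N:=(G_1\times G_2)/\la(h,h)\ra\longrightarrow A:=Q_1\times Q_2.
$$
Since $z_1$ and $z_2$ are in different orbits, $Q_1$ meets every conjugate of $Q_2$ trivially. Thus $A$ acts freely on $Q$, and $N$ acts freely on $G$ and on $X$. Let $S\subset X_5$ be the subcomplex of the simplices with infinite stabilizer in $\Gamma'$. In the rest of this subsection, coefficients are in $\FF_p$.

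\begin{lemma}\label{class}
There is a class $y\in H^2(N)$ which is nonzero in $H^2(G_1\times G_2)$ and vanishes in $H^2_N(S)$.
\end{lemma}

\begin{proof}
It is enough to find a graph $I$ on which $A$ acts with trivial edge stabilizers, an $N$-map $S\rightarrow I$, and a nonzero class $\xi\in H^1(A)$ which vanishes on all vertex stabilizers. Indeed, we then complete $\xi$ to a basis $\xi,\eta$ of $H^1(A)\cong H^1(G_1\times G_2)$. The product $\xi\eta$ is nonzero on $G_1\times G_2$. It vanishes in $H^2_A(I)$, because this group embeds in the product of the second cohomology groups of the vertex stabilizers. So we can take for $y$ its pull-back to $N$.

If $\sigma$ is in $S$, then $\ov{C(H_\sigma)}$ is infinite by \eqref{stab}. As $Q$ is virtually torsion-free, $H_\sigma$ commutes with some $g$ such that $\ov g$ has infinite order.

Assume first that $M$ is flat, and let $\Lambda\subset Q$ be the translation subgroup. Then $\ov{H_\sigma}\subset\Lambda$, so all labels of $\sigma$ have the same image in the cyclic group $Q/\Lambda$. This defines a map from $S$ to the discrete set $I:=Q/\Lambda$. Each stabilizer is the kernel of the homomorphism $A\rightarrow Q/\Lambda$, $(a_1,a_2)\mapsto a_1a_2^{-1}\Lambda$. By the choice of $f_1$, $Q_1$ maps isomorphically onto $Q/\Lambda$. We obtain $\xi$ by composing with a surjection $Q/\Lambda\rightarrow\FF_p$.

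Assume now that $M$ is not flat. By Lemma \ref{centr}, $\ov{H_\sigma}$ is trivial or infinite cyclic. Let $I$ be the bipartite incidence graph whose vertices are the elements of $Q$ and the cosets $qD$ of its infinite maximal cyclic subgroups. We send the barycenter of $\sigma$ to $\ov x_0$ if $\ov{H_\sigma}$ is trivial, and otherwise to the only such coset which contains all the $\ov x_i$. This is an equivariant simplicial map on the barycentric subdivision of $S$. Since $A$ acts freely on $Q$, only the cosets can have nontrivial stabilizers.

Suppose that $(a_1,a_2)\in A$ preserves $qD$. Then $q^{-1}a_1q$ and $a_2$ normalize $D$ and they are congruent modulo $D$. A nontrivial rotation does not centralize $D$, so if it normalizes $D$, it has order two. Hence $a_1$ and $a_2$ are both trivial or both of order two. As each $Q_i$ is cyclic, all stabilizers lie in one subgroup of $A$ of order at most two. Some nonzero $\xi\in H^1(A)=\FF_p^2$ vanishes on it.
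\end{proof}

\begin{proof}[Proof of Proposition \ref{common-p}]
Suppose that there is a $\Gamma$-map $\Mt\times\Mt\rightarrow X_5$. Together with the projection onto $Y$, it induces a map
$$
\phi:M\times M\longrightarrow W:=(Y\times X_5)/\Gamma'.
$$
Let $W_S:=(Y\times S)/\Gamma'$. A finite subgroup of $\Gamma'$ fixes a point of $P\times P$ and, by averaging, it preserves a section of $Y\rightarrow P\times P$. The quotient of $Y$ by such a subgroup is therefore contractible. The space $W$ is obtained from $W_S$ by attaching the spaces $\sigma\times(Y/\Gamma'_\sigma)$ along $\partial\sigma\times(Y/\Gamma'_\sigma)$, where $\Gamma'_\sigma$ is finite and $\dim\sigma\leq 5$. It follows that $H_6(W,W_S)=0$, and so
\begin{equation}\label{comes}
\phi_*[M\times M] \quad\mbox{comes from}\quad H_6(W_S).
\end{equation}

Let $\Delta\subset P\times P$ be the product of two small open discs centered at $z_1$ and $z_2$, and let $L\cong\RR$ be the fiber of $Y$ over $(z_1,z_2)$. By radial parallel transport with respect to an invariant connection, the part of $Y$ over $\Delta$ is $N$-equivariantly diffeomorphic to $\Delta\times L$. Thus $W$ contains the open subset $U$ and the closed subset $B$ given by
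$$
U:=(\Delta\times L\times X_5)/N, \qquad B:=(L\times X_5)/N.
$$
Since $N$ acts freely on $X_5$ and by rotations on the two discs, $U$ is an oriented bundle of open $4$-cells with zero section $B$. Excision and the Thom isomorphism give a map
$$
\theta:H_6(W)\longrightarrow H_6(W,W\setminus B)\cong H_6(U,U\setminus B)\cong H_2(B).
$$
The same construction applies to $W_S$ and $B_S:=(L\times S)/N$, compatibly with the inclusions. By \eqref{comes}, $\theta(\phi_*[M\times M])$ comes from $H_2(B_S)$.

On the other hand, $\phi^{-1}(B)$ is the torus $f_1\times f_2$, and $\phi^{-1}(U)$ is a tubular neighborhood of it with fiber $\Delta$. As $\phi$ preserves the coordinate in $\Delta$, it pulls back the Thom class of $U$ to the Thom class of this neighborhood. Hence
$$
\theta(\phi_*[M\times M])=\pm\phi_*[f_1\times f_2].
$$
The $N$-covering $L\times X_5\rightarrow B$ allows us to regard the class $y$ of Lemma \ref{class} as an element of $H^2(B)$. It vanishes on $B_S$, since $H^2(B_S)=H^2_N(S)$. But it is nonzero on $\phi_*[f_1\times f_2]$, since $\pi_1(f_1\times f_2)=G_1\times G_2$. This is a contradiction.
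\end{proof}

\subsection{Conclusion of the proof and consequences}\label{end}

\begin{proof}[Proof of Theorem \ref{dim3}]
The first assertion is Proposition \ref{copr-p}. Assume that $M$ has no fibration of that kind. If $M$ is not Seifert fibered, we apply Proposition \ref{nonSeif}. If it is flat, then it is the Hantzsche--Wendt manifold or one of the manifolds in \eqref{flat}, and we apply Proposition \ref{HW} or \ref{common-p}. In all other cases, Proposition \ref{nonor-p} or \ref{common-p} applies, according to whether the base is non-orientable or orientable.
\end{proof}

Since a regular fiber over an orientable base is central, we obtain the following.

\begin{corollary}
A closed orientable aspherical $3$-manifold whose fundamental group has trivial center has topological complexity $6$.
\end{corollary}

\begin{example}
The unit tangent bundles of the hyperbolic $2$-spheres with cone points of orders $(2,3,7)$ and $(2,3,8)$ have the same geometry, and both fundamental groups have infinite cyclic center. Their complexities are $5$ and $6$, respectively.
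\end{example}

\begin{example}
Let $M$ and $M'$ be the orientable flat $3$-manifolds with holonomy groups $\ZZ/2$ and $\ZZ/3$. Their product has coverings $T^3\times M'$ and $M\times T^3$ of degrees $2$ and $3$. By Proposition \ref{transfer} and Theorem \ref{dim3},
$$
\TC(M\times M')\leq 9<12=\TC(M)+\TC(M').
$$
As in the classical example of two Moore spaces for the Lusternik--Schnirelmann category, the product inequality is strict because of torsion at different primes. Here this happens among closed aspherical manifolds, for which the category is additive.
\end{example}

\end{document}
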